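\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\One}{\mathbf 1}
\newcommand{\Bs}{\mathrm{bs}}
\newcommand{\Trans}{\mathrm T}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\Norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Lifting Theorem for Hybrid \\ Classical-Quantum Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study protocols that send $c$ classical bits deterministically and then send $q$ qubits, with prior entanglement.
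Let $G$ be the inner product on $b=20\log n$ bits.
Wu, Yang, and Yao proved that such a protocol for $f\circ G^n$ yields a decision tree of depth at most $200c/b$ at each of whose leaves $f$ has approximate degree $O(q/b)$.
We give a short, self-contained proof of this theorem.
The quantum phase is handled by truncating one Fourier series, and the classical phase by a two-case induction on thick sets in the style of Raz and McKenzie.
The proof needs no dual polynomial, trace estimate, density restoration, or analysis of bad values.
It gives depth $32c/b$ and degree $32q/b$ for every $b\ge\max\{64,8\log n\}$.

As a corollary, we recover the trade-off $c+q^2=\Omega\big(\max\{\deg(f),\Bs(f)\}\cdot b\big)$.
\end{abstract}

\section{Introduction}

{\em Hybrid quantum computation} combines a cheap classical resource with an expensive quantum one, and asks how much of the second can be saved by spending more of the first.
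Communication complexity~\cite{Yao79,Yao93} is a natural place to ask this question, because its lower bounds are unconditional.

Wu, Yang, and Yao~\cite{WYY26} studied two-way protocols in which a classical conversation precedes a quantum one.
Their main result is a lifting theorem that treats both phases: the classical bits become the queries of a decision tree, and the qubits become the degree of polynomials at its leaves.
Their proof, the only one we are aware of, has a substantial technical component for each phase.
In this work, we show that both components can be avoided.

\subsection{Our results}

Let $f:\{0,1\}^n\to\{\pm1\}$, and let $G$ be the inner product on $b\ge\max\{64,8\log n\}$ bits.

\begin{theorem}[Informal]
A protocol for $f\circ G^n$ with $c$ classical bits followed by $q$ qubits yields a decision tree of depth at most $32c/b$ such that, at every leaf, the restriction of $f$ has approximate degree at most $32q/b$.
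\end{theorem}

The formal statement is Theorem~\ref{thm:lifting}.
It contains the main theorem of \cite{WYY26} (Theorem 5.1 in the arXiv version), which takes $b=20\log n$ with $n$ sufficiently large and gives the bounds $200c/b$ and $O(q/b)$.
Its proof relies on no outside result beyond linear algebra and Chebyshev's inequality.
The trade-off of \cite{WYY26} follows from it and two standard facts about approximate degree.

\begin{theorem}[Informal]
Every such protocol satisfies $\max\{\deg(f),\Bs(f)\}\le32c/b+O(q^2/b^2)$.
\end{theorem}

Along the way we reprove the main technical theorem of \cite{WYY26}, the quantum lower bound on dense rectangles, with the density requirement lowered from $0.99$ to $3/4$ (Theorem~\ref{thm:dense}).

\subsection{Related works}

\paragraph{Hybrid quantum computation.}
Mixed classical and quantum resources have also been studied for simultaneous messages~\cite{GRW08} and for the memory of learning algorithms~\cite{LRZ23}.
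We refer to \cite{WYY26} for a wider survey.

\paragraph{Query-to-communication lifting.}
Classical simulations have been built on two different invariants.
The first is {\em block-wise density}~\cite{GLMWZ16,GPW20,CFKMP19,CFKMP21}, which is the one used in \cite{WYY26}.
The second and older one is {\em thickness}, introduced by Raz and McKenzie~\cite{RM99} and streamlined by G\"o\"os, Pitassi, and Watson~\cite{GPW18}.
It was adapted to the inner product by Chattopadhyay, Kouck\'y, Loff, and Mukhopadhyay~\cite{CKLM19} and independently by Wu, Yao, and Yuen~\cite{WYY17}.
Section~\ref{sec:tree} is a compact version of their simulation.
The pruning step, the hitting rectangles, the projection step, and the potential function all come from these works, and we prove them in full.

\paragraph{Approximate degree and quantum communication.}
Approximate degree is usually lifted by composing a dual polynomial with the gadget~\cite{She11,SZ09,LZ10}, and \cite{WYY26} follows this route.
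We follow instead the earlier idea of Razborov~\cite{Raz03}: average the output of the protocol and discard the high-degree part.
Averages of classical protocols over the preimages of a gadget are studied in \cite{GSTW23}.
Our one analytic estimate is a vector-valued form of Lindsey's lemma.
The scalar form shows that the inner product is a two-source extractor~\cite{CG88}, and was applied to dense sources in \cite{GLMWZ16}.

\subsection{Proof overview}

Our contribution consists of two observations.

The first concerns the quantum phase.
On a dense rectangle, \cite{WYY26} bounds the spectral norm of a witness matrix built from a dual polynomial.
Its Fourier components are not orthogonal there, which leads to a fourth-moment computation over quadruples of sets.
We observe that the components never have to be compared with one another.
Average the output of the protocol over the inputs with $G^n(x,y)=z$.
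Suitably normalized, this is a function of $z$ that is close to $f$, and Lindsey's lemma bounds its Fourier coefficient at $S$ by $4^q2^{-b|S|/4}$.
Since $2^{b/4}$ is much larger than $n$, the triangle inequality lets us drop all terms of degree above $O(q/b)$.

The second concerns the classical phase.
Keeping a rectangle dense throughout a simulation is delicate, because restoring the density of one player can damage that of the other.
In \cite{WYY26} this is handled with two levels of density and the lemma on bad values from \cite{CFKMP19}.
But density is needed only at the leaves, and {\em the uniform distribution on a thick set is dense}.
So we may maintain thickness instead.
Thickness survives when one coordinate is restricted and then dropped, so nothing has to be repaired after a query.

\subsection{Discussion and open problems}

The proof uses two properties of the gadget: its sign matrix has small spectral norm (Lemma~\ref{lem:lindsey}), and it has random monochromatic rectangles that meet any given large set with good probability (Lemma~\ref{lem:hitting}).
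Two questions raised in \cite{WYY26} remain beyond this argument.

\begin{enumerate}
\item Can the classical phase be randomized?
Our simulation follows a single transcript and says nothing about its probability.
\item Can the gadget have constant size?
We use $b=\Omega(\log n)$ twice, in summing the Fourier tail and in pruning along $n$ coordinates.
\end{enumerate}

\section{Preliminaries}

\paragraph{Notations.}
Logarithms are to base $2$.
Throughout, $n$ and $b$ are positive integers with
\begin{equation}
\label{equ:parameters}
b\ge64,\qquad n\le2^{b/8},\qquad\text{and we set}\qquad t=2^{3b/4}.
\end{equation}
The choice $b=20\log n$, rounded either way, satisfies these conditions for all $n\ge10$.
The letter $J$ denotes a subset of $[n]$.
A leaf of a decision tree on $\{0,1\}^n$ is described by its set $J$ of unqueried coordinates and its answers $z\in\{0,1\}^{[n]\setminus J}$.
We write $f_{J,z}:\{0,1\}^J\to\{\pm1\}$ for the corresponding restriction of $f$.

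\paragraph{Basic Fourier analysis.}
For $S\subseteq J$ and $z\in\{0,1\}^J$, let $\chi_S(z)=\prod_{i\in S}(-1)^{z_i}$.
Then
\begin{equation}
\label{equ:delta}
\sum_{S\subseteq J}\chi_S(z')\chi_S(z)=2^{|J|}\cdot\One[z'=z].
\end{equation}
The degree of a real function $\sum_Sa_S\chi_S$ is the largest $|S|$ with $a_S\ne0$.
The approximate degree $\deg_{1/3}(g)$ is the least degree of a function that is within $1/3$ of $g$ at every point.
The block sensitivity $\Bs(g)$ is the maximum, over inputs $z$, of the number of disjoint sets of coordinates each of which changes $g(z)$ when flipped.

\subsection{Quantum communication complexity}

In a $q$-qubit protocol, Alice and Bob start with an arbitrary shared state $\ket\phi$ and a one-qubit channel in a basis state $\ket{m_0}$, both independent of the inputs.
In each of $q$ rounds, a prescribed player applies a unitary, which may depend on that player's input, to their own workspace and the channel.
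The channel is then measured, and outcome $m$ gives output $(-1)^m$.
This includes the formulation of \cite{WYY26}, where the inputs are stored in registers.

We need the following standard factorization~\cite{Yao93,Kre95,LS09}.

\begin{proposition}
\label{prop:factor}
Let $h(x,y)$ be the expected output of a $q$-qubit protocol on input $(x,y)$.
There are vectors $u_x,v_y$ of norm at most $1$ such that $h(x,y)=4^q\IP{u_x}{v_y}$.
\end{proposition}
\begin{proof}
Write each unitary as a $2\times2$ block matrix indexed by the channel.
Each block has norm at most $1$ and acts on the workspace of one player.
Multiplying out, the final state is $\sum_{m\in\{0,1\}^q}(A_m\otimes B_m)\ket\phi\ket{m_q}$, where $A_m$ depends only on $x$, $B_m$ depends only on $y$, and both have norm at most $1$.
Hence
$$h(x,y)=\sum_{m,m':\,m_q=m'_q}\Big\langle(A_{m'}^\dagger A_m\otimes I)\phi,\ (-1)^{m_q}(I\otimes B_m^\dagger B_{m'})\phi\Big\rangle.$$
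There are at most $4^q$ terms.
Concatenate the left vectors to form $2^qu_x$, and the right vectors to form $2^qv_y$.
\end{proof}

\subsection{Hybrid protocols for composed functions}

Let $\Lambda=\F_2^b$ and $G(\alpha,\beta)=\alpha^\Trans\beta\in\{0,1\}$.
For $x,y\in\Lambda^J$, let $G^J(x,y)=(G(x_i,y_i))_{i\in J}$, and write $G^n$ when $J=[n]$.

\begin{definition}[Hybrid protocol]
Let $g:\{0,1\}^J\to\{\pm1\}$ and $U,V\subseteq\Lambda^J$.
A $(c,q)$-protocol for $g$ on $U\times V$ consists of $c$ bits of deterministic communication, followed by a $q$-qubit protocol that may depend on the transcript.
On every $(x,y)\in U\times V$, it must output $g(G^J(x,y))$ with probability at least $0.9$.
\end{definition}

\begin{definition}[Density {\cite{GLMWZ16}}]
A random variable $X\in\Lambda^J$ is dense if $\Pr[X_S=\alpha]\le t^{-|S|}$ for all $S\subseteq J$ and $\alpha\in\Lambda^S$.
\end{definition}

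In the terminology of \cite{WYY26}, this says that $X$ is $3/4$-dense.

\section{Low-Degree Polynomials from Dense Rectangles}
\label{sec:dense}

We begin with protocols that have no classical phase.

\begin{theorem}
\label{thm:dense}
Let $X,Y\in\Lambda^J$ be independent dense random variables with supports $U$ and $V$.
If $g$ has a $(0,q)$-protocol on $U\times V$, then $\deg_{1/3}(g)\le32q/b$.
\end{theorem}

The corresponding theorem of \cite{WYY26} lets the players hold auxiliary inputs.
It follows from this one by fixing an admissible auxiliary input for each $x\in U$ and each $y\in V$.
The proof rests on one estimate, in which $Z=G^J(X,Y)$.

\begin{lemma}
\label{lem:lindsey}
For any vectors $u_x,v_y$ of norm at most $1$ and any $S\subseteq J$,
$$\big|\E\big[\IP{u_X}{v_Y}\,\chi_S(Z)\big]\big|\le2^{-b|S|/4}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $h$ be the expected output of the protocol, and define
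$$p(z)=\sum_{S\subseteq J}\E\big[h(X,Y)\chi_S(Z)\big]\chi_S(z),\qquad w(z)=\sum_{S\subseteq J}\E\big[\chi_S(Z)\big]\chi_S(z).$$
By \eqref{equ:delta}, $p(z)=2^{|J|}\,\E\big[h(X,Y)\One[Z=z]\big]$ and $w(z)=2^{|J|}\Pr[Z=z]$.
Correctness of the protocol gives $|h(X,Y)-g(Z)|\le0.2$, so
\begin{equation}
\label{equ:close}
|p(z)-g(z)w(z)|\le0.2\,w(z).
\end{equation}

By Lemma~\ref{lem:lindsey} with $u_x=v_y=1$, the coefficient of $\chi_S$ in $w$ has absolute value at most $2^{-b|S|/4}$.
By the same lemma and Proposition~\ref{prop:factor}, the coefficient in $p$ has absolute value at most $4^q2^{-b|S|/4}$.
For every integer $d\ge0$, \eqref{equ:parameters} gives
\begin{equation}
\label{equ:tail}
\sum_{|S|>d}2^{-b|S|/4}\le\sum_{k>d}n^k2^{-bk/4}\le\sum_{k>d}2^{-bk/8}\le1.01\cdot2^{-b(d+1)/8}.
\end{equation}
The constant term of $w$ is $1$, so the case $d=0$ gives $|w(z)-1|\le0.01$.
With \eqref{equ:close}, we get $|p(z)-g(z)|\le0.202+0.01<0.22$.

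Now take $d=\lfloor32q/b\rfloor$.
Then $b(d+1)$ is at least $32q$ and at least $64$, so $b(d+1)/8\ge2q+4$.
By \eqref{equ:tail}, deleting the terms with $|S|>d$ changes $p(z)$ by at most $4^q\cdot1.01\cdot2^{-2q-4}<0.07$.
What remains has degree at most $d$ and is within $0.29$ of $g$ everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lindsey}]
For $\alpha,\beta\in\Lambda^S$, put $\bar u_\alpha=\E\big[u_X\One[X_S=\alpha]\big]$ and $\bar v_\beta=\E\big[v_Y\One[Y_S=\beta]\big]$.
By density,
$$\sum_\alpha\Norm{\bar u_\alpha}^2\le\sum_\alpha\Pr[X_S=\alpha]^2\le t^{-|S|},$$
and likewise for $\bar v$.
By independence, the expectation in the lemma equals $\sum_{\alpha,\beta}H_{\alpha\beta}\IP{\bar u_\alpha}{\bar v_\beta}=\IP{\bar u}{(H\otimes I)\bar v}$, where $H_{\alpha\beta}=\prod_{i\in S}(-1)^{G(\alpha_i,\beta_i)}$ and $\bar u,\bar v$ are the concatenated vectors.
The matrix $H$ is the Hadamard matrix of order $2^{b|S|}$, whose spectral norm is $2^{b|S|/2}$.
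So the expectation has absolute value at most $2^{b|S|/2}\,t^{-|S|}=2^{-b|S|/4}$.
\end{proof}

\section{A Decision Tree Yielding Thick Rectangles}
\label{sec:tree}

We now remove the classical phase, following \cite{RM99,GPW18,CKLM19,WYY17}.
For $U\subseteq\Lambda^J$ and $i\in J$, let $U_{-i}\subseteq\Lambda^{J\setminus\{i\}}$ be the set obtained by dropping coordinate $i$.
The {\em fiber} of $x'\in U_{-i}$ is the set of $\alpha\in\Lambda$ such that $(x',\alpha)\in U$, with $\alpha$ placed in coordinate $i$.

\begin{definition}[Thickness]
A set $U\subseteq\Lambda^J$ is thick if it is nonempty and, for every $i\in J$, the fiber of every $x'\in U_{-i}$ has at least $t$ elements.
\end{definition}

In particular, $\Lambda^J$ is thick, even when $J=\emptyset$.
The link with Section~\ref{sec:dense} is the following.

\begin{proposition}
\label{prop:thick_dense}
If $U$ is thick and $X$ is uniform on $U$, then $X$ is dense.
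\end{proposition}
\begin{proof}
Given all other coordinates, $X_i$ is uniform on a fiber.
So for $i\in S$ we have $\Pr[X_S=\alpha]\le t^{-1}\Pr[X_{S\setminus\{i\}}=\alpha_{S\setminus\{i\}}]$.
Induct on $|S|$.
\end{proof}

\begin{lemma}
\label{lem:tree}
Suppose that $g$ has a $(c,q)$-protocol on $U\times V$, where $U,V\subseteq\Lambda^J$ are thick.
Let
$$\Delta=2b|J|-\log|U|-\log|V|\ge0.$$
Then there is a decision tree on $\{0,1\}^J$ of depth at most $16(2c+\Delta)/b$ such that, at every leaf, the restriction of $g$ has a $(0,q)$-protocol on a product of two thick sets.
\end{lemma}

To answer a query, we use a random rectangle on which the gadget is constant.

\begin{lemma}
\label{lem:hitting}
For each $a\in\{0,1\}$, there is a random pair of sets $K,L\subseteq\Lambda$ such that $G\equiv a$ on $K\times L$, and every $T\subseteq\Lambda$ with $|T|\ge t$ satisfies
$$\Pr[K\cap T=\emptyset]\le1/4\qquad\text{and}\qquad\Pr[L\cap T=\emptyset]\le1/4.$$
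\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We induct on $c+|J|$.
If $c=0$, the tree with no queries works.
Otherwise, assume by symmetry that Alice sends the first bit.

\paragraph{Case 1: $|U_{-i}|\le|U|/(4nt)$ for all $i\in J$.}
We fix Alice's first bit.
Start with a subset of $U$ of size at least $|U|/2$ on which this bit is constant.
While the current set has a nonempty fiber with fewer than $t$ elements, delete the points of that fiber.
Each pair $(i,x')$ with $x'\in U_{-i}$ is used at most once, so at most $t\sum_i|U_{-i}|\le|U|/4$ points are deleted.
We are left with a thick set $U'$ of size at least $|U|/4$.

On $U'\times V$ the first bit need not be sent, so $g$ has a $(c-1,q)$-protocol there.
As $\Delta$ has grown by at most $2$, the quantity $2c+\Delta$ has not grown, and the induction hypothesis gives the tree.

\paragraph{Case 2: $|U_{-i}|>|U|/(4nt)$ for some $i\in J$.}
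We query coordinate $i$.
For an answer $a$, draw $K,L$ from Lemma~\ref{lem:hitting} and let
$$U'=\{x'\in U_{-i}:\text{the fiber of }x'\text{ meets }K\},\qquad V'=\{y'\in V_{-i}:\text{the fiber of }y'\text{ meets }L\}.$$
All fibers have at least $t$ elements, so $|U'|/|U_{-i}|+|V'|/|V_{-i}|$ has expectation at least $3/2$.
Fix $K,L$ for which it is at least $3/2$.
Each ratio is then at least $1/2$.
Since $|V_{-i}|\ge|V|/2^b$, we get
\begin{equation}
\label{equ:sizes}
|U'|\ge|U|/(8nt),\qquad|V'|\ge|V|/2^{b+1}.
\end{equation}

The set $U'$ is thick.
Indeed, let $x'\in U'$ and $j\in J\setminus\{i\}$, and take $\alpha\in K$ with $(x',\alpha)\in U$.
At least $t$ points of $U$ agree with $(x',\alpha)$ outside coordinate $j$.
All of them have $\alpha$ in coordinate $i$, so they project to distinct points of $U'$ that agree with $x'$ outside coordinate $j$.
The same argument applies to $V'$.

The restriction of $g$ to $z_i=a$ has a $(c,q)$-protocol on $U'\times V'$.
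Alice extends $x'$ to a point $(x',\alpha)\in U$ with $\alpha\in K$, and Bob extends $y'$ to a point $(y',\beta)\in V$ with $\beta\in L$.
Then $G(\alpha,\beta)=a$, so they can run the given protocol.

Finally, by \eqref{equ:sizes} and \eqref{equ:parameters}, the new value of $\Delta$ is at most
$$\Delta-2b+\log(8nt)+b+1=\Delta-b/4+\log n+4\le\Delta-b/16.$$
So for each answer $a$, the induction hypothesis gives a subtree of depth at most $16(2c+\Delta)/b-1$.
Together with the query to $i$, these two subtrees form the required tree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
Let $k=\lfloor b/2\rfloor-1$ and
$$K_0=\{(1,0,u,0^{b-2-k}):u\in\F_2^k\},\qquad L_0=\{(a,1,0^k,v):v\in\F_2^{b-2-k}\}.$$
Each set consists of at least $2^{b/2-2}$ nonzero vectors, and $G\equiv a$ on $K_0\times L_0$.
For a uniformly random invertible matrix $M$ over $\F_2$, put $K=MK_0$ and $L=(M^\Trans)^{-1}L_0$.
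Inner products are preserved, so $G\equiv a$ on $K\times L$.

Distinct nonzero vectors over $\F_2$ are linearly independent, so $M^{-1}$ maps any two of them to a uniformly random pair of distinct nonzero vectors.
Hence each nonzero vector lies in $K$ with probability $r=|K_0|/(2^b-1)$, and any two lie in $K$ with probability $r\cdot(|K_0|-1)/(2^b-2)\le r^2$.
Thus $N=|K\cap T|$ satisfies $\mathrm{Var}[N]\le\E[N]$ and $\E[N]\ge(t-1)r\ge2^{b/4-3}\ge4$.
By Chebyshev's inequality, $\Pr[N=0]\le1/\E[N]\le1/4$.
The matrix $(M^\Trans)^{-1}$ is also uniform, so the same bound holds for $L$.
\end{proof}

\section{Lifting Theorem for Hybrid Classical-Quantum Communication}

The two phases now fit together.

\begin{theorem}
\label{thm:lifting}
Let $b\ge\max\{64,8\log n\}$ and $f:\{0,1\}^n\to\{\pm1\}$.
Suppose that $f\circ G^n$ is computed with error $0.1$ by $c$ bits of deterministic communication followed by $q$ qubits of communication with prior entanglement.
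Then there is a deterministic decision tree of depth at most $32c/b$ such that $\deg_{1/3}(f_{J,z})\le32q/b$ at every leaf $(J,z)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:tree} with $U=V=\Lambda^n$, for which $\Delta=0$.
The tree has depth at most $32c/b$.
At each leaf, $f_{J,z}$ has a $(0,q)$-protocol on a product of two thick sets.
The uniform distributions on these sets are dense by Proposition~\ref{prop:thick_dense}, so Theorem~\ref{thm:dense} gives $\deg_{1/3}(f_{J,z})\le32q/b$.
\end{proof}

For the trade-off, we use two published bounds, valid for every total Boolean function $g$ with absolute constants: $\deg(g)=O(\deg_{1/3}(g)^2)$ \cite{ABKRT21} and $\Bs(g)=O(\deg_{1/3}(g)^2)$ \cite{NS94}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:lifting}, let $s=\max\{\deg(f),\Bs(f)\}$.
Then $s\le32c/b+O(q^2/b^2)$.
In particular, $c+q^2=\Omega(sb)$, and $q=\Omega(\sqrt s\cdot b)$ whenever $c\le sb/64$.
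\end{corollary}
\begin{proof}
Take the tree of Theorem~\ref{thm:lifting}, and let $D\le32c/b$ be its depth.
By the two bounds above, every $f_{J,z}$ has degree and block sensitivity $O(q^2/b^2)$.

The function $f$ is the sum over leaves of $f_{J,z}$ times the indicator of the leaf.
Each indicator has degree at most $D$, so $\deg(f)\le D+O(q^2/b^2)$.

Next, take an input with $\Bs(f)$ disjoint sensitive blocks, and follow it to its leaf.
At most $D$ of the blocks contain a queried coordinate, and the others are sensitive blocks of $f_{J,z}$.
So $\Bs(f)\le D+O(q^2/b^2)$.
\end{proof}

A read-once formula on $n$ variables has degree $n$ \cite{ABKRT21}.
For such a formula, $c\le nb/64$ therefore forces $q=\Omega(\sqrt n\cdot b)$, which is the read-once lower bound of \cite{WYY26}.

\end{document}
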